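\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\Ran}{\R_{\mathrm{an}}^{\R}}
\newcommand{\Rexp}{\R_{\mathrm{an},\exp}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\demph}[1]{{\sl #1}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Toric Degenerations of Tame Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hausdorff limits of torus translates of a real irrational toric variety are toric
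degenerations, and they are parametrized by a polytope. We show that this holds for
every tame set, in particular for every set described by polynomial equations and
inequalities with real exponents. For a set described by $N$ monomials there are at most
$2^{O(N^3)}$ limits up to translation, whatever the exponents and coefficients, and there
can be $2^{\Omega(N^2)}$. We also characterize irrational toric varieties among tame torus
embeddings by two local topological conditions. This gives an equivalence of categories
with real fans, as asked for by Pir and Sottile.
\end{abstract}

\maketitle

\section*{Introduction}

The torus translates of a complex projective variety have finitely many flat limits up to
translation. Each is a limit along a coset of a one-parameter subgroup, and they are
organized by the Gr\"obner fan~\cite{MR,St}. When the variety is toric, the limiting cycles
are organized by the secondary fan of its exponents~\cite{KSZ}.

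Ideals and flat limits are of little use for real exponents, or for sets defined by
inequalities. There one studies limits in the Hausdorff metric instead.
Garc\'ia-Puente, Sottile, and Zhu~\cite{GSZ} found the Hausdorff limits of translates of
the nonnegative part of a toric variety. Postinghel, Sottile, and Villamizar~\cite{PSV}
extended this to irrational toric varieties, and Pir and Sottile~\cite{PS} identified the
space of limits with the secondary polytope. These arguments rest on binomial equations.

We remove the restriction to binomials. Call a set \demph{tame} if it is definable in a
fixed polynomially bounded o-minimal structure that contains all real power functions.
Tame sets include semialgebraic sets, sets given by polynomial equations and inequalities
with real exponents, and their projections and closures. Let $T=\R^n_>$ be the positive
torus. For a closed subset $X$ of a compact $T$-space, such as the simplex, let $H(X)$ be
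the closure of $\{w.X\mid w\in T\}$ in the Hausdorff metric. A \demph{toric degeneration}
of $X$ is a limit of its translates along a coset of a one-parameter subgroup.
We have three main theorems.\medskip

\noindent{\bf Theorem~\ref{Th:limits}.}
{\it Let $X$ be a nonempty closed tame subset of a compact tame $T$-space. There is a
polytope, with normal fan $\Sigma$, such that $w\mapsto w.X$ extends to a continuous
equivariant surjection from the irrational toric variety $Y_\Sigma$ onto $H(X)$. Every
point of $H(X)$ is a toric degeneration of $X$, and $H(X)$ has finitely many orbits.}\medskip

Thus tame sets have an analog of the Gr\"obner fan. Polynomial boundedness is necessary:
the theorem fails in every o-minimal structure that lacks it (Example~\ref{Ex:exp}).

By a theorem of Sumihiro~\cite{Su}, every normal algebraic torus embedding comes from a
rational fan. Pir and Sottile constructed a space $Y_\Sigma$ from any real fan $\Sigma$,
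and left open the problem of finding additional structure that yields an equivalence of
categories with fans~\cite[Introduction]{PS}. Tameness is such a structure.\medskip

\noindent{\bf Theorem~\ref{Th:intrinsic}.}
{\it A tame torus embedding is isomorphic to an irrational toric variety if and only if it
is normal and has no small trajectories. The functor $\Sigma\mapsto Y_\Sigma$ is an
equivalence between pointed real fans and these torus embeddings.}\medskip

Here, normal means that the dense orbit is connected near each point. Having no small
trajectories means that each point has a neighborhood containing no nonconstant orbit of
a one-parameter subgroup.

The third theorem counts the limits. A \demph{fewnomial set of format $(N,D)$} is the image,
under a monomial map $\R^m_>\to\R^n_>$, of the common zeros of polynomials of degree at
most $D$ in $r$ monomials, where $m,n,r\le N$. All exponents are real. Khovanskii~\cite{Kh}
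bounded the topology of such zero sets independently of the exponents. His principle
extends to degenerations.\medskip

\noindent{\bf Theorem~\ref{Th:fewnomial}.}
{\it There is an absolute constant $c$ with the following property. If $X$ is the closure
in the simplex of a nonempty fewnomial set in $\R^n_>$ of format $(N,D)$, then $H(X)$ has
at most $2^{cnN^2}D^{cnN}$ orbits.}\medskip

For $D=1$ this is $2^{O(N^3)}$. Example~\ref{Ex:lower} has $2^{\Omega(N^2)}$ orbits. We
do not close the gap between these exponents.

Several ideas come from earlier work. Hausdorff limits of a definable family form a
definable family~\cite{Br,vdD05}. With curve selection this already shows that each limit
is a toric degeneration, but it gives neither the fan nor finiteness.
Alessandrini~\cite{Al} proved that the logarithmic limit set of a tame set is polyhedral.
His proof, like the construction of the Gr\"obner fan, describes a neighborhood of a
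direction by the degeneration in that direction, and we use the same scheme in
Lemmas~\ref{L:local} and~\ref{L:finite}. Initial degenerations of definable sets in the open
orthant are studied by Baldi and Telek~\cite{BT}.

Section~\ref{S:background} collects facts about tame sets and irrational toric varieties.
Section~\ref{S:degenerations} constructs the fan of a tame set, and
Section~\ref{S:embeddings} applies it to torus embeddings. Section~\ref{S:fewnomial} is
devoted to the fewnomial bound.

\section{Some tame and toric geometry}\label{S:background}

For $v\in\R^n$ and $s>0$, write $e^v:=(e^{v_1},\dotsc,e^{v_n})\in T$ and
$s^v:=e^{v\log s}$. The simplex $\Delta$ consists of the $p\in\R^n_\ge$ with $\sum p_a=1$.
We use homogeneous coordinates on $\Delta$, so that $\R^n_>$ maps to $\Delta$ and $T$ acts on
it. Fans are finite. A cone $\sigma$ has relative interior $\sigma^\circ$ and linear span
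$\langle\sigma\rangle$.

\subsection{Tame sets}
Our references for o-minimal structures on the real field are~\cite{vdD,DM96}. We freely
use monotonicity, curve selection, definable choice, and uniform finiteness. A definable
function is $C^k$ off a closed nowhere dense definable set, and such a set has measure zero.

A structure is \demph{polynomially bounded} if each definable function of one variable is
eventually bounded by a polynomial. Miller~\cite{Mi1} showed that the structure $\Ran$
generated by restricted analytic functions and all real powers is o-minimal and
polynomially bounded, so the reader may take tame to mean definable in $\Ran$. A tame
function of $s$ is eventually zero or is asymptotic to $cs^a$ as $s\to\infty$, for some
$c\ne0$ and $a\in\R$~\cite{Mi2}. Hence a tame curve in $T$ has the form
\begin{equation}\label{Eq:curve}
   w(s)\ =\ e^{c+o(1)}s^v\qquad(s\to\infty),\qquad\mbox{with }c,v\in\R^n.
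\end{equation}
A \demph{tame $T$-space} is a tame subset of a Euclidean space with a continuous tame
action of $T$.

The next two lemmas are standard and hold in any o-minimal structure. We will use them in
$\Rexp$, which contains $\Ran$ and the exponential function~\cite{DM94}.

\begin{lemma}\label{L:derivatives}
Fix $k$ and a definable family of functions $g$ on a cube $B$, all with $|g|\le1$. There is
a $C$ such that each $g$ is $C^k$, with derivatives of order at most $k$ bounded by $C$, on an
open set having at least half the volume of $B$.
\end{lemma}

\begin{proof}
Restrict each $g$ to the open set where it is $C^k$. A line parallel to the $i$th axis
meets this set in boundedly many intervals of monotonicity. So $\int|\partial_ig|\le C_1$,
with $C_1$ independent of $g$, and $|\partial_ig|<C_1/\kappa$ off a set of measure at most
$\kappa$. On the open sets where this holds, the functions $\kappa\,\partial_ig/C_1$ form a
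definable family bounded by~$1$. Repeat the argument for each derivative of order at most
$k$, with $\kappa$ small.
\end{proof}

\begin{lemma}\label{L:paths}
Fix a definable family of sets $\Omega$, and of $C^1$ maps $\Phi$ defined near them. There is
a $C$ such that any two points in the same component of an $\Omega$ are joined in $\Omega$ by
a piecewise $C^1$ path whose image under $\Phi$ has length at most $C\sup_\Omega|\Phi|$.
\end{lemma}

\begin{proof}
By definable triviality and triangulation~\cite[Chs.~8, 9]{vdD}, the paths $\gamma$ may be
chosen in a definable family. Each coordinate of $\Phi\circ\gamma$ then has boundedly many
intervals of monotonicity.
\end{proof}

We need Khovanskii's theorem in the following form~\cite[Cor.~3.3]{GV}.

\begin{proposition}\label{P:Khovanskii}
The common zero set in $\R^m$ of polynomials of degree at most $D$ in the coordinates and in
$r$ exponentials of linear forms has at most $2^{r(r-1)/2}(2mD)^{O(m+r)}$ connected components.
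\end{proposition}

\subsection{Irrational toric varieties}
Let $\sigma\subset\R^n$ be a cone whose dual $\sigma^\vee$ is generated by a finite set $\calA$.
Let $V_\sigma\subset\R^\calA_\ge$ be the closure of the image of the map
$e^v\mapsto(e^{-a\cdot v}\mid a\in\calA)$. Gluing the $V_\sigma$ for the cones of a fan $\Sigma$
along the open subsets given by common faces yields the \demph{irrational toric variety}
$Y_\Sigma$. The following facts are from~\cite{PS}.

\begin{proposition}\label{P:toric}
Let $\Sigma$ be a fan in $\R^n$.
\begin{enumerate}
\item $Y_\Sigma$ has one orbit $T.y_\sigma$ for each $\sigma\in\Sigma$, with stabilizer
 $e^{\langle\sigma\rangle}$. The image of the curve~\eqref{Eq:curve} converges in $Y_\Sigma$
 exactly when $v\in\sigma^\circ$ for some $\sigma\in\Sigma$, and then its limit is $e^c.y_\sigma$.
\item There is a homeomorphism $V_\sigma\to\sigma^\vee$ taking the dense orbit onto the
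 relative interior.
\item A linear map sending each cone of $\Sigma$ into a cone of a fan $\Sigma'$ induces a
 continuous equivariant map $Y_\Sigma\to Y_{\Sigma'}$.
\item If $\Sigma$ is the normal fan of a polytope, then $Y_\Sigma$ is homeomorphic to that polytope.
\end{enumerate}
\end{proposition}

As in the classical case, $Y_\Sigma$ is Hausdorff because any two cones are separated by a
linear form. It is locally compact, and its charts and gluing maps are tame. It may
therefore be embedded as a tame $T$-space~\cite[Ch.~10, Th.~1.8]{vdD}.

\section{Toric degenerations of tame sets}\label{S:degenerations}

Throughout this section, $X$ is a nonempty closed tame subset of a compact tame $T$-space
$Z$. The nonempty closed subsets of $Z$ form a compact space in the Hausdorff metric $d_H$,
and $T$ acts continuously on it. Set $\Stab(X):=\{v\in\R^n\mid e^v.X=X\}$. This is a linear
subspace. Indeed, if $v\in\Stab(X)$, then $\{s>0\mid s^v.X=X\}$ is an infinite tame subgroup of
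$\R_>$, so it contains an interval and equals $\R_>$.

\subsection{One-parameter limits}

\begin{lemma}\label{L:local}
Let $v\in\R^n$.
\begin{enumerate}
\item The limit $X^v:=\lim_{s\to\infty}s^v.X$ exists and is tame. For some $c>0$ and all
 large $s$ we have $d_H(s^v.X,X^v)\le s^{-c}$.
\item $\Stab(X^v)\supset\Stab(X)+\R v$. In particular, $X^v=X$ if and only if $v\in\Stab(X)$.
\item $X^{v+u}=(X^v)^u$ for all $u$ in a neighborhood of $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in Z$, the function $s\mapsto\dist(z,s^v.X)$ is tame and bounded, so it has a limit.
Hence all accumulation points of $s^v.X$ have the same distance function, and this function
is tame. So $X^v$ exists and is tame. The tame function $d_H(s^v.X,X^v)$ tends to zero, which
gives the estimate. Statement (ii) follows from the continuity of the action.

For (iii), let $r(s)$ be the supremum of those $r\le1$ such that
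\[
  |z-z'|<r\quad\Longrightarrow\quad|w.z-w.z'|\le 1/s
  \qquad\mbox{for all }z,z'\in Z\mbox{ and }w\in[1/s,s]^n.
\]
This function is tame, and it is positive by uniform continuity. Thus $r(s)>s^{-K}$ for some
$K>0$ and all large $s$. With $\epsilon:=c/K$ we get $d_H(s^v.X,X^v)<r(s^\epsilon)$. For
$u\in[-\epsilon,\epsilon]^n$ it follows that $d_H(s^{u+v}.X,\,s^u.X^v)\le s^{-\epsilon}$.
Now let $s\to\infty$.
\end{proof}

\begin{lemma}\label{L:finite}
The set $\{X^v\mid v\in\R^n\}$ is finite.
\end{lemma}

\begin{proof}
Use induction on the codimension of $\Stab(X)$, the case of codimension zero being trivial.
The limit $X^v$ is unchanged when we add an element of $\Stab(X)$ to $v$ or multiply $v$ by a
positive number. So it suffices to consider $v$ in the unit sphere of $\Stab(X)^\perp$. For
such $v$, the space $\Stab(X^v)$ is strictly larger than $\Stab(X)$, so there are finitely many
sets $(X^v)^u$. By Lemma~\ref{L:local}(iii), finitely many limits occur near $v$. The sphere is
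compact.
\end{proof}

\subsection{The fan of a tame set}
A finite set $\calH$ of linear forms on $\R^n$ defines a complete fan $\Sigma_\calH$. The
relative interiors of its cones are the sets on which every $h\in\calH$ has a prescribed
sign. It is the normal fan of the zonotope $\sum_{h\in\calH}[-h,h]$. Say that $\calH$ is
\demph{adapted} to $X$ if, for every $v\in\R^n$,
\begin{equation}\label{Eq:adapted}
  \{u\mid h(u)=0\mbox{ for all $h\in\calH$ with }h(v)=0\}\ \subset\ \Stab(X^v)\,.
\end{equation}

\begin{lemma}\label{L:adapted}
If $\calH$ is adapted to $X$, then $v\mapsto X^v$ is constant on $\sigma^\circ$ for each
$\sigma\in\Sigma_\calH$.
\end{lemma}

\begin{proof}
For $v\in\sigma^\circ$, the left side of~\eqref{Eq:adapted} is $\langle\sigma\rangle$. By
Lemma~\ref{L:local}, $X^{v+u}=(X^v)^u=X^v$ for small $u\in\langle\sigma\rangle$. So the map is
locally constant on the connected set $\sigma^\circ$.
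\end{proof}

\begin{lemma}\label{L:extension}
Let $\Sigma$ be any fan such that $v\mapsto X^v$ has a constant value $X^\sigma$ on
$\sigma^\circ$, for each $\sigma\in\Sigma$. Then $\pi(w.y_\sigma):=w.X^\sigma$ defines a
continuous map $\pi\colon Y_\Sigma\to H(X)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:local}(ii), $\Stab(X^\sigma)$ contains $\sigma^\circ$ and hence
$\langle\sigma\rangle$, so $\pi$ is well defined. Let $y_0$ be the base point of the dense
orbit. Since $H(X)$ is a metric space, it suffices to show that $w.X\to\pi(y)$ as
$w.y_0\to y$, for each $y\in Y_\Sigma$. If this fails, then for some $\epsilon>0$ the point $y$
lies in the closure of the tame set
\[
   \{w.y_0\mid d_H(w.X,\pi(y))\ge\epsilon\}\,.
\]
Curve selection and definable choice give a curve $w(s)$ as in~\eqref{Eq:curve} with
$w(s).y_0\to y$ and $d_H(w(s).X,\pi(y))\ge\epsilon$. By Proposition~\ref{P:toric}(i),
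$y=e^c.y_\sigma$ with $v\in\sigma^\circ$. But then $w(s).X\to e^c.X^v=\pi(y)$, a contradiction.
\end{proof}

\begin{theorem}\label{Th:limits}
Let $X$ be a nonempty closed tame subset of a compact tame $T$-space. There is a polytope, with
normal fan $\Sigma$, such that $w\mapsto w.X$ extends to a continuous equivariant surjection
$Y_\Sigma\to H(X)$. Every point of $H(X)$ is a toric degeneration $w.X^v$, and $H(X)$ has
finitely many orbits. One may take $\Sigma=\Sigma_\calH$ for any $\calH$ adapted to $X$.
\end{theorem}

\begin{proof}
Let $\calH$ contain a basis of the annihilator of each of the finitely many spaces
$\Stab(X^v)$. Since $v\in\Stab(X^v)$, this set is adapted to $X$. For any adapted $\calH$,
Lemmas~\ref{L:adapted} and~\ref{L:extension} give the extension to $Y_{\Sigma_\calH}$. Its
image is compact and contains every translate of $X$, so it is all of $H(X)$.
\end{proof}

\begin{example}
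The space $H(X)$ need not itself be a polytope. Let $X\subset\Delta$ be the complement of a
small open ball whose closure lies in the interior. As $w$ leaves every compact subset of
$T/\R_>$, the translates $w.X$ converge to $\Delta$. So $H(X)$ is a sphere of dimension $n{-}1$.
\end{example}

\begin{example}\label{Ex:exp}
An o-minimal structure that is not polynomially bounded defines the exponential
function~\cite{Mi2}. It then defines the closure $X$ of the curve
$\{[1:e^\xi:e^\eta]\mid\eta=\xi^2\}$ in the triangle. In the coordinates $(\xi,\eta)$, the
translates of this parabola along any ray leave every compact set. So a toric degeneration of
$X$ is a translate of $X$ or lies in the boundary. But the translates by $(-i,-i^2)$ are the curves
$\eta=\xi^2+2i\xi$, which converge to the line $\xi=0$. Thus some point of $H(X)$ is not a toric
degeneration. Finiteness fails too: a round cone in three logarithmic coordinates degenerates to
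each of its tangent planes.
\end{example}

\section{Tame torus embeddings}\label{S:embeddings}

A \demph{tame torus embedding} is a locally compact tame $T$-space $Z$ with a point $o$ such
that $w\mapsto w.o$ is a homeomorphism from $T$ onto a dense open subset. A \demph{morphism} is a
continuous map that restricts to a homomorphism of the tori. We say that $Z$ is \demph{normal} if
each point has arbitrarily small neighborhoods whose intersections with $T.o$ are connected. A
\demph{trajectory} is a set $\{e^{tu}.z\mid t\in\R\}$ with more than one point. We say that $Z$
has \demph{no small trajectories} if each point has a neighborhood that contains no trajectory.

\begin{theorem}\label{Th:intrinsic}
A tame torus embedding is isomorphic to $Y_\Sigma$ for some pointed fan $\Sigma$ if and only if
it is normal and has no small trajectories. The functor $\Sigma\mapsto Y_\Sigma$ is an
equivalence between pointed real fans and these torus embeddings.
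\end{theorem}

\begin{example}
No hypothesis can be dropped. Identifying the ends of $[0,\infty]$ gives a tame torus embedding
with no small trajectories that is not normal. Collapsing one edge of $[0,\infty]^2$ to a point
gives a normal one with small trajectories. Adding to $T\simeq\R^2$ its circle of directions gives
a normal space with no small trajectories and infinitely many fixed points, which is not tame.
\end{example}

Let $Z$ be a tame torus embedding with no small trajectories. We first construct its fan.
Embed $Z$ as a closed tame subset of a Euclidean space. Stereographic projection then makes its
one-point compactification $Z^+=Z\cup\{\infty\}$ a compact tame $T$-space. We apply
Section~\ref{S:degenerations} to points of $Z^+$, writing $z^v=\lim_{s\to\infty}s^v.z$.

A \demph{stratum} is a connected component of a set $\{v\in\R^n\mid o^v=z\}$ with $z\in Z$. By
Theorem~\ref{Th:limits} there are finitely many strata, each a finite union of relatively open
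polyhedral cones. Fix a stratum $S$, its limit point $z$, and $W:=\Stab(z)$. By
Lemma~\ref{L:local}(ii) and (iii),
\begin{equation}\label{Eq:open}
   S\mbox{ is an open subset of }W\,.
\end{equation}
For $p$ in the closure $\overline{S}$, consider the nonempty cone
\[
   C_p\ :=\ \{v\in W\mid p+\epsilon v\in S\mbox{ for all small }\epsilon>0\}\,.
\]
By Lemma~\ref{L:local}(iii), $(o^p)^v=z$ for $v\in C_p$. In particular $o^p\ne\infty$, so $p$
lies in a stratum.

\begin{lemma}\label{L:lines}
For $p\in\overline{S}$ and $u\in\R^n$, the cone $C_p$ contains a set $v+\R u$ if and only if
$u\in\Stab(o^p)$.
\end{lemma}

\begin{proof}
Put $y:=o^p$. Let $u\in\Stab(y)$ and $v\in C_p$. Then $y^{v+tu}=z$ for all $t$. Let $t$ range over
a compact interval containing $0$. For small $\epsilon$, every point of the segment
$p+\epsilon(v+tu)$ has limit point $z$, and the segment meets $S$, so it lies in $S$. Hence
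$v+\R u\subset C_p$.

Conversely, suppose that $v+\R u\subset C_p$ and $u\notin\Stab(y)$. Note that $u\in W$. Let $B$ be
a ball about $z$ in $Z$ that contains no trajectory. For each $s$, the trajectory
$\{\lambda^us^v.y\mid\lambda>0\}$ leaves $B$. So there is a tame function $\lambda(s)>0$ with
$\lambda(s)^us^v.y\notin B$. Write $\lambda(s)\sim as^b$ with $a>0$. Since $v+bu\in C_p$,
\[
   \lim_{s\to\infty}\lambda(s)^us^v.y\ =\ a^u.y^{v+bu}\ =\ a^u.z\ =\ z\,,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{L:convex}
Each stratum is convex.
\end{lemma}

\begin{proof}
Suppose that $S$ is not convex. As it is open in $W$ and connected, it contains segments $[a,b]$ and
$[b,c]$ but not $[a,c]$. Let $P\subset W$ be the affine plane through $a,b,c$. There are finitely many
lines in $P$ such that each component of their complement lies in $S$ or is disjoint from it. Choose
an affine function $\ell$ on $P$ that is nonconstant on each of these lines, with $\ell(b)=1$ and
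with $\ell(a),\ell(c)$ small and positive. Then the two segments extend within $S$ to segments
$[a',b]$ and $[b,c']$ with $\ell(a')=\ell(c')=0$.

The part of the triangle $a'bc'$ outside $S$ is compact and meets $[a,c]$. Let $p$ maximize $\ell$
on it. Then $p$ is interior to the triangle, and all points of $P$ near $p$ with $\ell>\ell(p)$ lie
in $S$. So $p\in\overline{S}$, and $C_p$ contains an open half-plane bounded by a line $\R u$ in the
direction of the level sets of $\ell$. By Lemma~\ref{L:lines}, $u\in\Stab(o^p)$. By~\eqref{Eq:open},
$p+\epsilon u$ lies in the stratum of $p$ for small $\epsilon>0$, and so it is not in $S$. It also
lies on none of the finitely many lines, so it has a neighborhood in $P$ disjoint from $S$. That
neighborhood contains points near $p$ with $\ell>\ell(p)$, a contradiction.
\end{proof}

\begin{lemma}\label{L:fan}
The closures of the strata form a pointed fan $\Sigma$. The strata are the sets $\sigma^\circ$ for
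$\sigma\in\Sigma$, and $\Stab(o^v)=\langle\sigma\rangle$ for $v\in\sigma^\circ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:convex} and~\eqref{Eq:open}, $\sigma:=\overline{S}$ is a convex polyhedral cone with
$\sigma^\circ=S$. Let $\tau$ be a face of $\sigma$ and $p\in\tau^\circ$. Then $C_p$ is the relative
interior of the tangent cone of $\sigma$ at $p$, whose lineality space is $\langle\tau\rangle$.
Lemma~\ref{L:lines} gives $\Stab(o^p)=\langle\tau\rangle$. By~\eqref{Eq:open}, $\tau^\circ$ lies in a
single stratum, which is open in $\langle\tau\rangle$. That stratum is connected and avoids the proper
faces of $\tau$, where the stabilizers are smaller, so it equals $\tau^\circ$.

Thus our finite set of cones is closed under taking faces, and their relative interiors are disjoint.
Such a set is a fan. It is pointed because $\Stab(o)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:intrinsic}]
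By Proposition~\ref{P:toric}(ii), $Y_\Sigma$ is normal. Each coordinate along a trajectory in
$V_\sigma$ has the form $ae^{bt}$, so no trajectory is bounded. Hence $Y_\Sigma$ has no small
trajectories.

Conversely, let $Z$ be normal with no small trajectories, and let $\Sigma$ be the fan of
Lemma~\ref{L:fan}. Lemma~\ref{L:extension} gives a continuous equivariant map
$\pi\colon Y_\Sigma\to Z$ which is the identity on $T$. It is injective on each orbit by
Lemma~\ref{L:fan}, so its fibers are finite.

We show that $\pi$ is proper and surjective. Theorem~\ref{Th:limits} gives a surjection
$Y_{\Sigma'}\to Z^+$ with $Y_{\Sigma'}$ compact. The preimage of $Z$ is $Y_{\Sigma''}$, where
$\Sigma''$ consists of the cones of $\Sigma'$ whose relative interiors lie in strata. This fan
subdivides $\Sigma$. So the proper surjection $Y_{\Sigma''}\to Z$ is the composition of a continuous
surjection $Y_{\Sigma''}\to Y_\Sigma$ with $\pi$, which proves the claim.

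Suppose that a fiber $\pi^{-1}(z)$ has more than one point, and choose disjoint open neighborhoods of
its points. As $\pi$ is closed, they cover the preimage of every small neighborhood $B$ of $z$. Each
of them meets $B\cap T$, so $B\cap T$ is disconnected, contrary to normality. Therefore $\pi$ is a
closed bijection, and so a homeomorphism.

Finally, a continuous homomorphism of positive tori is given by a linear map $\varphi$. If $\varphi$
is a map of fans, then it extends uniquely to the toric varieties by Proposition~\ref{P:toric}(iii).
If it extends, then the one-parameter subgroups $s^{\varphi(v)}$ for $v\in\sigma^\circ$ have a common
limit. By Proposition~\ref{P:toric}(i), $\varphi(\sigma)$ lies in a single cone. So the functor is
full and faithful.
\end{proof}

\section{Hausdorff limits of fewnomial sets}\label{S:fewnomial}

The compactness argument of Lemma~\ref{L:finite} gives no bound on the number of limits. We obtain
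one by counting the directions in which a fewnomial set is asymptotically a cylinder.

\begin{theorem}\label{Th:fewnomial}
There is an absolute constant $c$ with the following property. If $X$ is the closure in $\Delta$ of
a nonempty fewnomial set in $\R^n_>$ of format $(N,D)$, then $H(X)$ has at most $2^{cnN^2}D^{cnN}$
orbits.
\end{theorem}

Inequalities are covered at the cost of one variable and one monomial each. Indeed, $f>0$ and $f\ge0$
are the projections of $f=x$ and $f=(x-1)^2$, for a new positive variable $x$.

\begin{example}\label{Ex:lower}
Let $e_0,\dotsc,e_k$ be a basis of $\R^{k+1}$ and $n:=2k+2$. Let $b_1,\dotsc,b_n$ be the vectors $e_0$,
$e_i$, and $e_0+e_i$ for $1\le i\le k$, together with the negative of their sum. The equation
$\sum_ab_a\log p_a=0$ defines the dense orbit of a toric variety $X\subset\Delta$, which has format
$(n,1)$. On the dense orbit of $e^{tv}.X$ we have $\sum_ab_a\log p_a=-t\gamma$, where
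$\gamma:=-\sum_av_ab_a$. Suppose that $\{b_a\mid a\in I\}$ is a basis. Solving for the $\log p_a$ with
$a\in I$ shows that $X^v$ meets the open face $\{p\mid p_a=0\Leftrightarrow a\in I\}$ exactly when
$\gamma$ has positive coordinates in this basis.

Take $\gamma_1,\dotsc,\gamma_k>0$. For $S\subset\{1,\dotsc,k\}$, use the basis consisting of $e_0$, the
$e_0+e_i$ with $i\in S$, and the $e_i$ with $i\notin S$. We see that the orbit of $X^v$ determines the
family $\{S\mid\sum_{i\in S}\gamma_i<\gamma_0\}$. Now use the classical count of threshold functions.
If the weights may have either sign, then each generic choice of $\gamma_0,\dotsc,\gamma_{j-1}$ extends
to $2^{j-1}+1$ different families as $\gamma_j$ varies. This gives at least $2^{k(k-1)/2}$ families.
Taking symmetric differences with $\{i\ge1\mid\gamma_i<0\}$ makes the weights positive and loses a factor
of at most $2^k$. So $H(X)$ has at least $2^{k(k-3)/2}$ orbits.
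\end{example}

\subsection{Limits of distance functions}
In the rest of the paper, tame refers to $\Ran$. Let $G\colon\R^m\to\R_\ge$ be a polynomial of degree at
most $D$ in $r$ exponentials of linear forms, with $m,r\le N$, and suppose that $G$ has a zero. Write
$x=(x',x'')\in\R^d\times\R^{m-d}$, and let $L\subset\R^d$ be the closure of the projection of $\{G=0\}$.
Put $\delta(z):=\min\{1,\dist(z,L)\}$.

Fix $v\in\R^d$. The condition $z+y+v\log s\in L$ says that $e^{z+y}s^v$ lies in the tame set $e^L$. Only
$|y|\le1$ matters for $\delta$, so $(z,s)\mapsto\delta(z+v\log s)$ is tame when $z$ is confined to a
cube. As in Lemma~\ref{L:local}(i), the limit
\[
   \delta_v(z)\ :=\ \lim_{t\to\infty}\delta(z+tv)
\]
exists and is tame on each cube $B$, and there is a $c>0$ such that
\begin{equation}\label{Eq:rate}
   |\delta(z+tv)-\delta_v(z)|\ \le\ e^{-ct}\qquad\mbox{for $z\in B$ and large $t$.}
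\end{equation}
The function $\delta_v$ is $1$-Lipschitz and invariant under translation by $\R v$.

\begin{proposition}\label{P:forms}
There is a set $\calH$ of at most $2^{O(N^2)}D^{O(N)}$ linear forms on $\R^d$ with the following
property. If $u,v\in\R^d$ and $h(u)=0$ for all $h\in\calH$ with $h(v)=0$, then $\delta_v$ is invariant
under translation by $u$.
\end{proposition}

For a function $f$ that is $C^{d+2}$ near $z$, let $E_f(z)\subset\R^d$ be the span of the vectors
$\partial^\alpha\nabla f(z)$ with $|\alpha|\le d$. Let $\calE_v$ be the set of nonzero subspaces $E$ for
which there is a nonempty open set on which $\delta_v$ is $C^{d+2}$, $0<\delta_v<1$, and
$E_{\delta_v}=E$. Put $\calE:=\bigcup_v\calE_v$. The proof of Proposition~\ref{P:forms} has three steps.
\begin{enumerate}
\item Bases of the spaces in $\calE$ give the required linear forms. (Lemma~\ref{L:spans}.)
\item Each $E\in\calE$ is detected, with exponentially small error, by the distance to one smooth
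 hypersurface of the same format. (Lemma~\ref{L:approximate}.)
\item Different spaces $E$ of the same dimension give different components of a set to which
 Khovanskii's theorem applies. (Lemma~\ref{L:count}.)
\end{enumerate}

\begin{lemma}\label{L:spans}
Every $E\in\calE_v$ is orthogonal to $v$. If $u$ is orthogonal to every $E\in\calE_v$, then $\delta_v$
is invariant under translation by $u$.
\end{lemma}

\begin{proof}
The first statement follows by differentiating $v\cdot\nabla\delta_v=0$. For the second, it suffices to
show that $u\cdot\nabla\delta_v=0$ almost everywhere, since $\delta_v$ is Lipschitz. Where $\delta_v$ is
$0$ or $1$, its gradient vanishes if it exists.

Let $E_j$ be the span of the $\partial^\alpha\nabla\delta_v$ with $|\alpha|\le j$, and let $E_{-1}:=0$.
Almost every point with $0<\delta_v<1$ lies in a ball where $\delta_v$ is $C^{d+2}$ and
$E_{-1}\subset E_0\subset\dotsb\subset E_d$ have constant dimensions. There $E_j=E_{j+1}$ for some $j<d$.
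Derivatives of sections of $E_j$ then lie in $E_j$, so $E_j$ is constant on the ball and equals $E_d$. It
contains $\nabla\delta_v$, and it is zero or belongs to $\calE_v$.
\end{proof}

\subsection{Counting the subspaces}
Fix $k\in\{1,\dotsc,d\}$. For a function $f$, set
\begin{equation}\label{Eq:Pi}
  Q\ :=\ \sum_{|\alpha|\le d}(\partial^\alpha\nabla f)(\partial^\alpha\nabla f)^{\mathsf T},\qquad
  q\ :=\ \tr(\wedge^kQ)\,,\qquad
  \Pi_f\ :=\ \frac{\wedge^kQ}{q}\,.
\end{equation}
The matrix $Q$ is positive semidefinite with image $E_f$. If $E_f(z)=E$ has dimension $k$, then $q(z)>0$
and $\Pi_f(z)$ is the orthogonal projection $\Pi_E$ of $\wedge^k\R^d$ onto the line $\wedge^kE$. This
projection determines $E$.

Let $\calE'$ be any finite set of $k$-dimensional members of $\calE$. For each $E\in\calE'$ choose $v_E$
with $E\in\calE_{v_E}$, and a closed cube $B_E$ inside an open set that witnesses this. The constants below
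may depend on these choices, but not on $t$.

For $\epsilon,\eta>0$ and $b\in\R^{m-d}$, put
\[
  G_\epsilon(x):=G(x',x''/\epsilon)\,,\qquad
  F(y):=\dist\bigl(y,\{G_\epsilon\le\eta\}\bigr)\,,\qquad
  f(z):=F(z,b)\,.
\]
Since exponents are arbitrary, $G_\epsilon$ is again a polynomial of degree at most $D$ in $r$
exponentials of linear forms.

\begin{lemma}\label{L:approximate}
There are $c,C>0$ such that for every large $t$ we may choose $\epsilon$, a regular value $\eta$ of
$G_\epsilon$, a point $b$, and points $z_E\in B_E+tv_E$ for $E\in\calE'$, with the following properties. The
function $F$ is positive and $C^{d+2}$ near $(z_E,b)$, the matrix $\Pi_f$ is defined at $z_E$, and
\[
   |\Pi_f(z_E)-\Pi_E|\ +\ |d\Pi_f(z_E)|\ \le\ Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
Take $c$ such that~\eqref{Eq:rate} holds for every pair $(v_E,B_E)$, and fix $t$. As $\epsilon\to0$,
\[
  \dist\bigl((z,0),\{G_\epsilon=0\}\bigr)^2\ =\ \inf_{G(x)=0}\bigl(|x'-z|^2+\epsilon^2|x''|^2\bigr)
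  \ \longrightarrow\ \dist(z,L)^2.
\]
As $\eta\to0$, the closed sets $\{G_\epsilon\le\eta\}$ decrease to $\{G_\epsilon=0\}$. Distance functions
are $1$-Lipschitz, so their convergence is uniform on compact sets. Choosing $\epsilon$, then $\eta$, and
then $b$ small, we get $|f-\dist(\cdot,L)|\le e^{-ct}$ on all the cubes $B_E+tv_E$. By Sard's theorem we may
take $\eta$ regular. By Fubini's theorem we may take $b$ such that $F$ is $C^{d+2}$ near $(z,b)$ for almost
all $z$.

On $B_E$ the function $\delta_{v_E}$ is bounded away from $0$ and $1$. So for large $t$ we have $f>0$ and
$\dist(\cdot,L)=\delta$ on $B_E+tv_E$, and
\[
   g(z)\ :=\ \tfrac12e^{ct}\bigl(f(z+tv_E)-\delta_{v_E}(z)\bigr)
\]
satisfies $|g|\le1$ on $B_E$. These functions lie in a single family definable in $\Rexp$, with parameters
$t,\epsilon,\eta,b$. By Lemma~\ref{L:derivatives}, there is a subset of $B_E$ of positive measure on which
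the derivatives of $f(\cdot+tv_E)$ and of $\delta_{v_E}$ of order at most $d+2$ differ by $O(e^{-ct})$.
Choose $z_E-tv_E$ in this subset, with $F$ of class $C^{d+2}$ near $(z_E,b)$.

Where $q\ne0$, both $\Pi$ and $d\Pi$ are smooth functions of these derivatives. For $\delta_{v_E}$, the
derivatives range over a compact set on which $q>0$, $\Pi=\Pi_E$, and $d\Pi=0$. The estimate follows.
\end{proof}

\begin{lemma}\label{L:count}
The set $\calE'$ has at most $2^{O(N^2)}D^{O(N)}$ elements, with absolute implied constants.
\end{lemma}

\begin{proof}
Take $t$ large and make the choices of Lemma~\ref{L:approximate}. We first express $\Pi_f$ by polynomials.
On $\R^{m+2}$, with coordinates $(x,\lambda,\rho)$, define
\[
   \Phi\ =\ (\Phi',\Phi'')\ :=\ x+\lambda\nabla G_\epsilon(x)\,,\qquad
   \Psi\ :=\ \bigl(\Phi,\ G_\epsilon,\ \rho^2|\nabla G_\epsilon|^2\bigr)\,,
\]
and let $J:=\det d\Psi$. With one more coordinate $\kappa$, let $\calN\subset\R^{m+3}$ be given by
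\[
   \Phi''=b\,,\qquad G_\epsilon=\eta\,,\qquad\rho^2|\nabla G_\epsilon|^2=1\,,\qquad\kappa J=1\,.
\]
Then $\calN$ is a manifold and $\Phi'\colon\calN\to\R^d$ is a local diffeomorphism. For $i\le d$, let
$\calD_i$ be the vector field whose $(x,\lambda,\rho)$-components are the $i$th column of $\kappa$ times the
adjugate of $d\Psi$, and with $\calD_i\kappa=-\kappa^2\calD_iJ$. On $\calN$ it is the lift of
$\partial/\partial z_i$. It acts on polynomials in $\lambda,\rho,\kappa$ and the $r$ exponentials, and it
raises degrees by $O(mD)$.

Let $\nu$ consist of the first $d$ coordinates of $\rho\nabla G_\epsilon$. Define $Q$, $q$, and $\Pi$ on
$\calN$ by~\eqref{Eq:Pi}, with $\calD^\alpha\nu$ in place of $\partial^\alpha\nabla f$. The entries of
$\wedge^kQ$ have degree $O(m^3D)$. Set $R:=1+\max_E|v_E|$, and let $\Omega\subset\calN$ be given by
\begin{equation}\label{Eq:Omega}
   |\Phi'|^2\ <\ R^2t^2\,,\qquad
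   t^4\sum_{i=1}^d\bigl|q\,\calD_i(\wedge^kQ)-(\calD_iq)\wedge^kQ\bigr|^2\ <\ q^4\,.
\end{equation}
The second inequality says that $q\ne0$ and that $|d\Pi|<t^{-2}$ in the local coordinates $\Phi'$. Replace
each of the two inequalities $P>0$ by an equation $\theta^2P=1$ in a new variable. This presents $\Omega$ as
the projection of a zero set in $\R^{m+5}$, defined by polynomials of degree $O(m^3D)$ in the coordinates and
$r$ exponentials. By Proposition~\ref{P:Khovanskii}, $\Omega$ has at most $2^{O(N^2)}D^{O(N)}$ components.

Next we lift $z_E$ to $\Omega$. For $y$ near $(z_E,b)$, the point of $\{G_\epsilon\le\eta\}$ nearest to $y$ is
$x=y-F(y)\nabla F(y)$. It lies on the smooth hypersurface $G_\epsilon=\eta$. With
$\rho:=|\nabla G_\epsilon(x)|^{-1}$ and $\lambda:=\rho F(y)$, we have
\[
   \nabla F(y)\ =\ \rho\nabla G_\epsilon(x)\qquad\mbox{and}\qquad\Psi(x,\lambda,\rho)\ =\ (y,\eta,1)\,.
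\]
The last two components of $\Psi$ have independent differentials at these points. On their common level set,
which has dimension $m$, the map $\Phi$ has the $C^1$ right inverse $y\mapsto(x,\lambda,\rho)$. So $J\ne0$
there. We obtain a local section of $\Phi'\colon\calN\to\R^d$ near $z_E$, along which $\nu=\nabla f$ and
hence $\Pi=\Pi_f$. Let $\xi_E$ be its value at $z_E$. For large $t$ we have $|z_E|<Rt$ and
$Ce^{-ct}<t^{-2}$, so $\xi_E\in\Omega$.

Finally, suppose that $\xi_E$ and $\xi_{E'}$ lie in the same component of $\Omega$. The sets $\Omega$ and maps
$\Phi'$ belong to a single family definable in $\Rexp$. By Lemma~\ref{L:paths}, the two points are joined in
$\Omega$ by a path whose image under $\Phi'$ has length at most $C't$, with $C'$ independent of $t$.
By~\eqref{Eq:Omega}, $\Pi$ changes by at most $C'/t$ along this path. Therefore
\[
   |\Pi_E-\Pi_{E'}|\ \le\ 2Ce^{-ct}+C'/t\,.
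\]
As $\calE'$ is finite, this forces $E=E'$ once $t$ is large. So $|\calE'|$ is at most the number of components
of $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:forms}]
Lemma~\ref{L:count} holds for every $k$ and every finite $\calE'$, so $\calE$ has at most $2^{O(N^2)}D^{O(N)}$
elements. Let $\calH$ be the union of bases of these subspaces, viewed as linear forms. Suppose that $h(u)=0$
for all $h\in\calH$ with $h(v)=0$. By the first statement of Lemma~\ref{L:spans}, $u$ is orthogonal to every
$E\in\calE_v$, and the second statement completes the proof.
\end{proof}

\subsection{Limits in the simplex}
Proposition~\ref{P:forms} concerns limits in the open torus. To see the boundary of $\Delta$ as well, we
record a point $p\in\Delta$ by the bounded coordinates $\log(1+p_a)$.

\begin{proof}[Proof of Theorem~\ref{Th:fewnomial}]
For a nonempty closed set $K\subset\Delta$, define the closed set
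\[
   L(K)\ :=\ \{(u,\log(1+p))\mid u\in\R^n,\ p\in e^u.K\}\ \subset\ \R^{2n},
\]
where the logarithm is taken coordinatewise. Then $L(K)$ determines $K$, and $L(K)-(u,0)=L(e^u.K)$. The
function $\dist(z,L(K))$ is continuous in $K$, since the action is uniformly continuous for bounded $u$.

Let the fewnomial set be the image of $\{f_1=\dotsb=f_l=0\}$ under
$x\mapsto(x^{b_1},\dotsc,x^{b_n})$. Then $L(X)$ is the closure of the projection to the coordinates $(u,y)$
of the set defined, in the variables $(u,y,\log x)$, by
\[
   f_1=\dotsb=f_l=0\,,\qquad
   (e^{y_a}-1)\sum_{j=1}^ne^{u_j}x^{b_j}\ =\ e^{u_a}x^{b_a}\quad(a=1,\dotsc,n)\,.
\]
The sum of the squares of these equations is a polynomial $G$ of degree at most $4D$ in at most $3N$
exponentials, in at most $3N$ variables. Apply Proposition~\ref{P:forms} with $L=L(X)$, and let $\calH$ be
the set of restrictions of the resulting forms to $\R^n\times0$.

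For $v\in\R^n$ we have $L(X)-(tv,0)=L(e^{tv}.X)$, and so
\[
   \delta_{(v,0)}\ =\ \min\{1,\dist(\cdot,L(X^v))\}\,.
\]
If this function is invariant under translation by $(u,0)$, then so is its zero set $L(X^v)$, which means that
$u\in\Stab(X^v)$. Thus $\calH$ is adapted to $X$. By Theorem~\ref{Th:limits}, the number of orbits in $H(X)$ is
at most the number of cones of $\Sigma_\calH$. This is at most
\[
   \sum_{i=0}^n2^i\binom{|\calH|}{i}\ \le\ (2|\calH|+1)^n\ \le\ 2^{cnN^2}D^{cnN}.\qedhere
\]
\end{proof}

\end{document}
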